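\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bP{\mathbb P}
\def\cW{\mathcal W}
\def\cF{\mathcal F}
\def\Td{\mathrm{Td}}
\def\td{\mathrm{td}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Boundedness for minimal Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tolman's symplectic version of the Petrie problem concerns Hamiltonian circle manifolds with the same even Betti numbers as a projective space. We bound their degree in terms of the dimension when the Todd genus is non-zero, and deduce that those with isolated fixed points have finitely many homotopy types in each dimension.
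\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n>0$ with a non-trivial Hamiltonian action of $S^1$. Since $[\omega]^n\neq 0$, the Betti numbers $b_{2i}(M)$ are positive for $0\le i\le n$. We call $M$ {\it minimal} if all of them are equal to $1$. For an action with isolated fixed points, this says that there are exactly $n+1$ fixed points, the least possible number.

Assume that $M$ is minimal, and write $\bar H^*=H^*(M,\bZ)/\text{torsion}$. We rescale $\omega$ so that $x=[\omega]$ generates $\bar H^2$. There are unique generators $\alpha_i$ of $\bar H^{2i}$ and positive integers $C_i$ such that
\be\label{eqC}
x^i=C_i\,\alpha_i,\qquad 0\le i\le n.
\ee
These integers determine the ring $\bar H^{\rm even}$. They all divide the {\it degree} $\deg M:=C_n=\int_Mx^n$.

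Projective spaces have degree $1$, and odd-dimensional quadrics with $n\ge 3$ have degree $2$. The Fano threefolds $V_5$ and $V_{22}$ give examples of degrees $5$ and $22$, see \cite{McD}, and the adjoint variety of $G_2$ gives one of degree $18$ with $n=5$. For Fano manifolds of Picard number one, the degree is bounded in each dimension by \cite{Nad, Cam}, see also \cite{KMM}. Those proofs use rational curves and linear systems. The symplectic counterpart is the finiteness part of the classification problem that Tolman \cite{Tol} began by analogy with the conjecture of Petrie \cite{Pet}:

\begin{problem}\label{prob}
Is the degree of a minimal Hamiltonian $S^1$-manifold bounded in terms of its dimension? Equivalently, do only finitely many rings $\bar H^{\rm even}$ occur in each dimension?
\end{problem}

Tolman proved that for $n=3$ the degree is $1$, $2$, $5$, or $22$. For $n=4$ and isolated fixed points it is $1$, by Godinho-Sabatini \cite{GS} and Jang-Tolman \cite{JT}. The algorithm of \cite{GS} applies in any dimension, but under a positivity hypothesis on a multigraph attached to the weights. The other results known to us in higher dimensions also have additional hypotheses, for example on the first Chern class \cite{Hat} or on the number of fixed components \cite{LT}. To our knowledge, Problem \ref{prob} was open for every $n\ge 5$, even for isolated fixed points.

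We give a positive answer whenever the Todd genus $\Td(M)$ is non-zero.

\begin{theorem}\label{thm1}
Let $M$ be a minimal Hamiltonian $S^1$-manifold of dimension $2n$ with $\Td(M)\neq 0$. Then
$$
\deg M\ \le\ \int_M c_1(M)^n\ \le\ (2n+1)^{2n^2(n+1)}.
$$
\end{theorem}

One has $\Td(M)=1$ if the moment map has an isolated minimum or an isolated maximum, see Remark \ref{rmkTd}. In particular, the theorem settles Problem \ref{prob} for actions with isolated fixed points. In that case it gives more:

\begin{theorem}\label{thm2}
For each $n$, the compact connected symplectic $2n$-manifolds admitting a Hamiltonian circle action with exactly $n+1$ fixed points fall into finitely many homotopy types. In particular, they have finitely many integral cohomology rings.
\end{theorem}

By \cite{Tol}, the degree can be computed from products of differences of moment values divided by products of weights. The obstacle to bounding it is that some weights can be arbitrarily small compared with the length of the moment interval. This already happens on $\bP^n$. We find instead one fixed component at which all positive weights are comparable with this length, and another one, higher up, at which all negative weights are. Poincar\'e duality combines the two estimates.

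These components come from a formula for the Todd genus that holds without a symplectic form. Weights at a fixed component will always mean the weights of its normal bundle, so they are non-zero.

\begin{theorem}\label{thm3}
Let $S^1$ act on a compact almost complex $2n$-manifold $M$, preserving the almost complex structure. Let $\cW$ be the set of absolute values of the weights at all fixed components, and let $L$ be an integer such that
\be\label{eqGap}
L>n\sum_{v\in\cW,\ v<L}v.
\ee
Let $\cF_L$ be the set of fixed components all of whose weights lie in $(-L,0)\cup[L,\infty)$. Then
$$
\Td(M)=\sum_{F\in\cF_L}\Td(F).
$$
\end{theorem}

The case $L=1$ is the classical formula, see \cite{HT}. It comes from the argument of Atiyah-Hirzebruch \cite{AH} that an equivariant index with finite limits at $0$ and $\infty$ is constant. Comparing the terms of lowest order in such a constant is also a well-known source of relations between weights, see for example \cite{Hat}. The additional step here is that, when the weights have a gap, the weights below the gap satisfy an exact identity of their own.

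\subsection{}
Tolman also asked whether the cohomology ring of a minimal manifold determines its Chern classes. We do not answer this question, and we do not know whether $\Td(M)=0$ can occur for a minimal manifold. Theorem \ref{thm1} does show that, for isolated fixed points, an infinite list of Chern classes could only come from actions whose moment values cluster:

\begin{cor}\label{cor1}
Fix $n\ge 3$ and $\varepsilon>0$. Consider the actions as in Theorem \ref{thm2} for which the moment values of any two fixed points differ by at least $\varepsilon$ times the length of the moment interval. Their total Chern classes, written as polynomials in $x$, form a finite set, and the underlying manifolds fall into finitely many diffeomorphism types.
\end{cor}

We collect the facts we need about Hamiltonian actions in Section \ref{secPre}. Theorem \ref{thm3} is proven in Section \ref{secGap}, and the statements on minimal manifolds in Section \ref{secMin}.

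{\it Notation.} For a fixed component $F$, we let $2r_F$ be its dimension, $\lambda_F$ the number of negative weights, $\mu_F$ the number of positive weights, and $\Gamma_F$ the sum of the weights, all counted with multiplicity. Thus $\lambda_F+r_F+\mu_F=n$. We write $u\in H^2(BS^1,\bZ)$ for the first Chern class of the representation of weight one.

\section{Preliminaries}\label{secPre}

\subsection{Weights and moment values}
Let $M$ be a compact connected Hamiltonian $S^1$-manifold. Fix an invariant almost complex structure compatible with $\omega$. We normalize the moment map $H$ so that its image is $[0,D]$, the weights at its minimum are positive, and the equivariant extension $\tilde x$ of $x=[\omega]$ satisfies
$$
\tilde x|_F=x|_F-a_Fu,\qquad a_F:=H(F),
$$
for every fixed component $F$.

We use the following standard facts, see \cite{AB, Kir}. The function $H$ is Morse-Bott, its critical set is the fixed set, and its index along $F$ is $2\lambda_F$. Its minimum and maximum are attained on single components $F_{\min}$ and $F_{\max}$. It is perfect over $\bQ$, and $H^*_{S^1}(M,\bQ)\simeq H^*(M,\bQ)\otimes\bQ[u]$ as $\bQ[u]$-modules. The rational equivariant cohomology of a regular sublevel set injects into that of its fixed set.

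\begin{rmk}\label{rmkRev}
Replacing the action by its inverse and $H$ by $D-H$ changes the signs of all weights and exchanges $\lambda_F$ with $\mu_F$. It does not change $\omega$ or the almost complex structure.
\end{rmk}

\begin{lemma}\label{lemW}
Suppose that $b_2(M)=1$ and that $x$ generates $\bar H^2$. Write $c_1(M)=kx$ in $\bar H^2$. Then:
\begin{enumerate}[(a)]
\item All $a_F$ are integers, and every weight $w$ satisfies $|w|\le D$.
\item We have $k\ge 1$, and $\Gamma_F-\Gamma_{G}=k(a_{G}-a_F)$ for all fixed components $F$ and $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The obstruction to lifting a class in $H^2(M,\bZ)$ to $H^2_{S^1}(M,\bZ)$ lies in the torsion-free group $H^1(M,\bZ)\,u$. It vanishes rationally, hence it vanishes. So $x$ has an integral equivariant lift. Since $a_{F_{\min}}=0$, after adding an integer multiple of $u$ this lift has real class $\tilde x$. It is the Chern class of an equivariant line bundle whose weight over $F$ is $-a_F$. In particular $a_F\in\bZ$.

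Let $w$ be a weight at $F$, and let $N$ be the component containing $F$ of the fixed set of the subgroup of order $|w|$. Then $N$ is a compact symplectic submanifold on which $S^1$ acts non-trivially. The minimum and the maximum of $H|_N$ are therefore distinct, and they are attained at fixed points. They are congruent modulo $|w|$, since the subgroup acts on the line bundle over $N$ by a single character. This proves (a).

The space $H^2_{S^1}(M,\bR)$ is spanned by $\tilde x$ and $u$. Hence $c_1^{S^1}(M)=k\tilde x+cu$ for some $c$, and restriction to a point of $F$ gives $\Gamma_F=c-ka_F$. Finally, $kD=\Gamma_{F_{\min}}-\Gamma_{F_{\max}}>0$.
\end{proof}

\subsection{The Todd genus}\label{subTd}
Let $M$ be as in Theorem \ref{thm3}. For a fixed component $F$, split the normal bundle by weights, and let $z_i$ be its formal Chern roots, with $w_i$ the weight of $z_i$. The fixed point formula \cite{AS}, applied to the Spin$^c$ Dirac operator of the almost complex structure, says that
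\be\label{eqI}
I(t):=\sum_F\int_F\td(F)\prod_i\frac{1}{1-t^{w_i}e^{-z_i}}
\ee
is a Laurent polynomial in $t$ with $I(1)=\Td(M)$. Each factor is interpreted by the expansion
\be\label{eqExp}
\frac{1}{1-t^we^{-z}}=\sum_{j\ge 0}\frac{t^{wj}}{(1-t^w)^{j+1}}\,(e^{-z}-1)^j,
\ee
of which only finitely many terms contribute. The coefficients in (\ref{eqExp}) are regular at $t=0$ and at $t=\infty$. At $t=0$ we have
\be\label{eqZero}
\frac{1}{1-t^we^{-z}}=
\begin{cases}
1+O(t^{w}), & w>0,\\
O(t^{|w|}), & w<0.
\end{cases}
\ee
At $t=\infty$ this factor has value $0$ if $w>0$, and value $1$ if $w<0$. Thus $I(t)$ has no poles on $\bP^1$, and
\be\label{eqRig}
I(t)=\Td(M)\quad\text{for all }t.
\ee

\begin{rmk}\label{rmkTd}
For a Hamiltonian action on a connected manifold, $F_{\min}$ is the only component without negative weights, and $F_{\max}$ is the only one without positive weights. Evaluating (\ref{eqRig}) at $0$ and $\infty$ gives $\Td(M)=\Td(F_{\min})=\Td(F_{\max})$. This is $1$ if either component is a point.
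\end{rmk}

\subsection{The cohomology ring}
Let now $M$ be minimal. By (\ref{eqC}), $\alpha_i\alpha_j=\frac{C_{i+j}}{C_iC_j}\alpha_{i+j}$ for $i+j\le n$, so $C_iC_j$ divides $C_{i+j}$. Since $C_1=1$ and the Poincar\'e pairing on $\bar H^*$ is unimodular, we have
\be\label{eqDiv}
C_0\mid C_1\mid\ldots\mid C_n\qquad\text{and}\qquad C_n=C_i\,C_{n-i}.
\ee
The next proposition is essentially contained in \cite[\S 3]{Tol}. We include the proof to make clear that no assumption on torsion is needed.

\begin{prop}\label{propT}
Let $M$ be minimal, and let $F$ and $G$ be fixed components.
\begin{enumerate}[(a)]
\item If $F\neq G$ then $a_F\neq a_G$. If $a_F<a_G$ then $\lambda_F+r_F<\lambda_G$.
\item With the products taken over the weights at $F$,
$$
C_{\lambda_F}\le\prod_{w<0}\frac{D}{|w|}\qquad\text{and}\qquad C_{\mu_F}\le\prod_{w>0}\frac{D}{w}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Every fixed component $E$ is symplectic, so the sum of its even Betti numbers is at least $r_E+1$. Since $H$ is perfect, $\sum_E(r_E+1)\le n+1$. Put
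$$
m_F^-=\sum_{a_E<a_F}(r_E+1),\qquad m_F^+=\sum_{a_E>a_F}(r_E+1),\qquad
\beta=\prod_{a_E<a_F}(\tilde x+a_Eu)^{r_E+1}.
$$
Let $M^-=\{H\le a_F-\frac12\}$ and $M^+=\{H\le a_F+\frac12\}$. The class $\beta$ has degree $2m_F^-$ and vanishes on every fixed component in $M^-$. Hence it vanishes rationally on $M^-$, and $\beta|_{M^+}$ comes from $H^*_{S^1}(M^+,M^-;\bQ)$. By the Thom isomorphism, $\beta|_F$ is a multiple of the equivariant Euler class of the negative normal bundle of $F$. At a point of $F$ these two classes restrict to
\be\label{eqRes}
\prod_{a_E<a_F}(a_E-a_F)^{r_E+1}\cdot u^{m_F^-}\qquad\text{and}\qquad \prod_{w<0}w\cdot u^{\lambda_F},
\ee
respectively. Both are non-zero, so $m_F^-\ge\lambda_F$. By Remark \ref{rmkRev}, also $m_F^+\ge\mu_F$. Then
$$
n+1=\lambda_F+(r_F+1)+\mu_F\le m_F^-+(r_F+1)+m_F^+\le\sum_E(r_E+1)\le n+1.
$$
Equality holds throughout. Thus $m_F^-=\lambda_F$, and $F$ is the only component at its level. If $a_F<a_G$, then $\lambda_G=m_G^-\ge m_F^-+r_F+1$. This proves (a).

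For (b), it is enough by Remark \ref{rmkRev} to prove the first inequality, and we can assume $\lambda:=\lambda_F>0$. Up to homotopy, $M^-$ is built by attaching the negative disc bundles of the components below $F$. By (a), these have dimension at most $2\lambda-2$. Hence
$$
H^{2\lambda}(M^+,\bZ)\simeq H^{2\lambda}(M^+,M^-;\bZ)\simeq H^0(F,\bZ)=\bZ,
$$
generated by the image $\tau$ of the Thom class. Since $\beta$ has degree $2\lambda$, its restriction to $M^+$ is a rational multiple $\rho$ of the image of the equivariant Thom class. By (\ref{eqRes}),
$$
0<|\rho|=\frac{\prod_{a_E<a_F}(a_F-a_E)^{r_E+1}}{\prod_{w<0}|w|}\le\prod_{w<0}\frac{D}{|w|}.
$$
Forgetting the action, we get $C_\lambda\,\alpha_\lambda|_{M^+}=x^\lambda|_{M^+}=\rho\,\tau$. As $\alpha_\lambda|_{M^+}$ is an integer multiple of $\tau$, the number $\rho$ is a non-zero integer multiple of $C_\lambda$. So $C_\lambda\le|\rho|$.
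\end{proof}

\section{Gaps between weights}\label{secGap}

This section contains the proof of Theorem \ref{thm3}, and a lemma which locates a gap close to the largest weight. Given $L$, we call a weight $w$ {\it small} if $|w|<L$, and {\it large} otherwise.

\begin{proof}[Proof of Theorem \ref{thm3}]
Define the rational function
$$
R(t):=\sideset{}{'}\sum_F\int_F\td(F)\prod_{i:\ w_i\ \mathrm{small}}\frac{1}{1-t^{w_i}e^{-z_i}},
$$
where the sum is over the components with no large negative weight. It is obtained from (\ref{eqI}) by replacing each factor with a large positive weight by $1$, and each factor with a large negative weight by $0$. All factors are regular at $t=0$. Hence (\ref{eqZero}) and (\ref{eqRig}) give
\be\label{eqApprox}
R(t)=\Td(M)+O(t^L).
\ee

We claim that the error term is zero. Let
$$
\Delta(t)=\prod_{v\in\cW,\ v<L}(1-t^v)^n.
$$
Expand the summand of $F$ in $R(t)$ by (\ref{eqExp}), with index $j_i$ in the $i$-th factor. A term contributes to the integral only if $\sum_ij_i\le r_F$. For such a term, $\sum_i(j_i+1)\le r_F+(n-r_F)=n$. Therefore $\Delta(t)R(t)$ has no poles at roots of unity, and so no poles in the affine line. Since $R(t)$ is regular at infinity,
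$$
\Delta(t)\bigl(R(t)-\Td(M)\bigr)
$$
is a polynomial of degree at most $\deg\Delta$. We have $\deg\Delta<L$ by (\ref{eqGap}), while (\ref{eqApprox}) says that this polynomial is divisible by $t^L$. Hence it is zero, as claimed.

We can now evaluate the identity $R(t)=\Td(M)$ at $t=\infty$. The summand of $F$ has value $0$ if $F$ has a small positive weight, and value $\Td(F)$ otherwise. The components with neither a large negative weight nor a small positive weight are exactly those in $\cF_L$.
\end{proof}

\begin{example}
Consider the linear action on $\bP^2$ with moment values $0,1,N$, where $N\ge 4$. The weights at the three fixed points are $\{1,N\}$, $\{-1,N-1\}$, and $\{-N,1-N\}$. Condition (\ref{eqGap}) holds for $L=1$ and for $L=N-1$. The set $\cF_1$ consists of the first point and $\cF_{N-1}$ of the second. The second inequality of Proposition \ref{propT}(b) gives $C_2\le N$ at the first point, but $C_1\le N/(N-1)$ at the second.
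\end{example}

\begin{lemma}\label{lemGap}
Let $v_1<\ldots<v_m$ be positive integers. There is an index $h$ such that
$$
v_h>2n(v_1+\ldots+v_{h-1})\qquad\text{and}\qquad 2n\,v_m\le(2n+1)^m\,v_h.
$$
\end{lemma}

\begin{proof}
Put $S_l=v_1+\ldots+v_l$ and $S_0=0$. The first inequality holds for $h=1$. Take the largest $h$ for which it holds. Then $2nS_h<(2n+1)v_h$, and $S_l\le(2n+1)S_{l-1}$ for all $l>h$. Hence
$$
2n\,v_m\le 2nS_m\le(2n+1)^{m-h}\cdot 2nS_h\le(2n+1)^{m-h+1}v_h.\qedhere
$$
\end{proof}

\section{Minimal manifolds}\label{secMin}

\subsection{The degree}
Let $M$ be minimal with $\Td(M)\neq 0$, and let $k$ be as in Lemma \ref{lemW}. Write $\cW=\{v_1<\ldots<v_m\}$. There are at most $n+1$ fixed components, each with at most $n$ weights, so $m\le n(n+1)$. Let $L=v_h$ be given by Lemma \ref{lemGap}. Let $s$ be the largest element of $\cW$ below $L$, with $s=0$ if there is none. Then (\ref{eqGap}) holds, and
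\be\label{eqL}
2ns<L\le D
\ee
by Lemma \ref{lemW}(a). By Lemma \ref{lemW}(b), we also have
\be\label{eqD}
kD=\Gamma_{F_{\min}}-\Gamma_{F_{\max}}\le 2n\,v_m\le(2n+1)^{n(n+1)}L.
\ee

\begin{prop}\label{propPair}
There are fixed components $F$ and $G$ with $a_F<a_G$ such that all positive weights at $F$ are large and all negative weights at $G$ are large.
\end{prop}

\begin{proof}
Since $\Td(M)\neq 0$, Theorem \ref{thm3} gives a component $F$ whose positive weights are large and whose negative weights are small. The same theorem for the inverse action gives a component $G$ whose negative weights are large and whose positive weights are small. In particular,
$$
\Gamma_F\ge -ns\qquad\text{and}\qquad\Gamma_G\le ns.
$$
By Lemma \ref{lemW}(b), it remains to show that $\Gamma_F>\Gamma_G$.

If $F$ has a positive weight, then $\Gamma_F\ge L-ns>ns\ge\Gamma_G$ by (\ref{eqL}). If $G$ has a negative weight, then $\Gamma_G\le -L+ns<-ns\le\Gamma_F$. Otherwise $F=F_{\max}$ and $G=F_{\min}$. In this case
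$$
L\le D\le kD=\Gamma_G-\Gamma_F\le 2ns,
$$
which contradicts (\ref{eqL}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $F$ and $G$ as in Proposition \ref{propPair}. By Proposition \ref{propT}(b), and since $D\ge L$,
$$
C_{\mu_F}\le(D/L)^n\qquad\text{and}\qquad C_{\lambda_G}\le(D/L)^n.
$$
By Proposition \ref{propT}(a), $n-\lambda_G<n-\lambda_F-r_F=\mu_F$. Then (\ref{eqDiv}) gives
$$
\deg M=C_{\lambda_G}\,C_{n-\lambda_G}\le C_{\lambda_G}\,C_{\mu_F}\le(D/L)^{2n}.
$$
Since $k\ge 1$, we conclude from (\ref{eqD}) that
$$
\deg M\le\int_Mc_1(M)^n=k^n\deg M\le(kD/L)^{2n}\le(2n+1)^{2n^2(n+1)}.\qedhere
$$
\end{proof}

\begin{example}
There is no such bound for smooth circle actions with the same fixed set and the same rational cohomology. Let $S^1$ act on $S^4$ with weights $(1,1)$ at the two poles. The action on the equator is free with quotient $S^2$, so any two equivariant $SU(2)$-bundles on the equator are isomorphic. For integers $p>q>0$ we can therefore glue an equivariant $SU(2)$-bundle $V$ on $S^4$ with weights $\pm p$ and $\pm q$ at the poles. By localization, $c_2(V)=\pm(p^2-q^2)$. The six-manifold $\bP(V)$ has four fixed points and the rational cohomology ring of $\bP^3$, and the cube of a generator of $H^2(\bP(V),\bZ)$ has integral $\pm(p^2-q^2)$.
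\end{example}

\subsection{Isolated fixed points}
Suppose now that the action has exactly $n+1$ fixed points. Then $H$ is a Morse function with only even indices. Since $b_{2i}(M)\ge 1$ for $0\le i\le n$, each index $0,2,\ldots,2n$ occurs once. So $M$ is minimal, and it is homotopy equivalent to a simply connected CW complex
$$
X=e^0\cup e^2\cup\ldots\cup e^{2n}.
$$
By Remark \ref{rmkTd}, Theorem \ref{thm1} applies. Thus $1\le C_i\le B$ for all $i$, where $B$ depends only on $n$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $X_i$ be the $2i$-skeleton of $X$. Its cohomology ring is the truncation of $H^*(M,\bZ)$ in degrees at most $2i$. We show by induction on $i$ that, as $M$ varies, only finitely many homotopy types occur for $X_i$. We have $X_1=S^2$.

Let $i\ge 2$ and fix a complex $Y$ occurring as $X_{i-1}$. A generator $y$ of $H^2(Y,\bZ)$ defines a map $Y\to\bP^\infty$, which we replace by an inclusion. Its homotopy fiber $Z$ is simply connected. Since $H^*(Y,\bQ)=\bQ[y]/(y^i)$, the Gysin sequence shows that $Z$ has the rational homology of $S^{2i-1}$. By Serre's finiteness theorem and the rational Hurewicz theorem, $\pi_{2i-1}(Y)\simeq\pi_{2i-1}(Z)$ is a finitely generated abelian group of rank one.

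Consider the homomorphism
$$
\eta:\pi_{2i-1}(Y)\simeq\pi_{2i}(\bP^\infty,Y)\longrightarrow H_{2i}(\bP^\infty,Y;\bZ)\simeq H_{2i}(\bP^\infty,\bZ)=\bZ,
$$
where the last isomorphism holds because $\dim Y=2i-2$. For $f\in\pi_{2i-1}(Y)$, the integer $\eta(f)$ is the value of $y^i$ on the top cell of $Y\cup_fe^{2i}$. If $X_{i-1}\simeq Y$, then $X_i\simeq Y\cup_fe^{2i}$ for some $f$ with $|\eta(f)|=C_i$. In particular $\eta\neq 0$, so its kernel is finite. Hence only finitely many $f$ satisfy $|\eta(f)|\le B$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Write $c_r(M)=\gamma_rx^r$ with $\gamma_r\in\bQ$. The ring $H^*_{S^1}(M,\bQ)$ is generated by $\tilde x$ and $u$. So $c_r^{S^1}(M)=P_r(\tilde x,u)$ for a homogeneous polynomial $P_r$ of degree $r$, in which the coefficient of $\tilde x^r$ is $\gamma_r$. For a fixed point $F$, the number $P_r(-a_F,1)$ is the $r$-th elementary symmetric function of the weights at $F$. By Lemma \ref{lemW}(a), its absolute value is at most $\binom nrD^r$. Lagrange interpolation at $r+1$ fixed points gives
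$$
|\gamma_r|\le(r+1)\binom nr\varepsilon^{-r}.
$$
Moreover $C_r\gamma_r\in\bZ$ and $C_r\le B$. Hence there are finitely many possibilities for each $\gamma_r$, and so also for the Pontryagin classes, written as rational multiples of the powers $x^{2i}$.

A homotopy equivalence between two of our manifolds preserves $x$ up to sign, so it preserves $x^{2i}$. Closed simply connected manifolds of dimension at least five with a given homotopy type and given rational Pontryagin classes fall into finitely many diffeomorphism types, see \cite{Nov} and \cite[\S 13]{Sul}. The last claim now follows from Theorem \ref{thm2}.
\end{proof}

\end{document}
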